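\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\as}{\alpha^{\star}}
\newcommand{\bPi}{\bar\Pi}

\title{The order of the phase transition in the\\ $\Lambda$-Wright-Fisher model with selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\Lambda$-Wright-Fisher model, a deleterious allele can fix if and only if the selection parameter $\alpha$ is below a threshold $\as$. For every $\Lambda$ with $\as<\infty$, we show that near the threshold the fixation probability has the same order as the survival probability of a subordinator with an explicit drift. We give a necessary and sufficient condition for a Kimura-type asymptotic formula. In particular, the fixation probability vanishes linearly if and only if $\Lambda$ has two logarithmic moments, one at $0$ and one at $1$. The mean frequency at criticality then decays like $t^{-1/2}$, and we describe the whole critical window. When the moment at $0$ is infinite, every exponent larger than one can occur, as can essential singularities, and the critical dual process may be transient. The proofs rest on a representation of the coalescence rates by a Yule process.
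\end{abstract}

\section{Introduction and main results}

Let $\Lambda$ be a non-zero finite measure on $(0,1)$, put $\nu(dz):=z^{-2}\Lambda(dz)$, and let $\alpha>0$. The frequency of a deleterious allele in the $\Lambda$-Wright-Fisher model solves
\[
X_t=x+\int_{[0,t]\times[0,1]^2}z\,(1_{u\le X_{s-}}-X_{s-})\,\bar{\mathcal M}(ds,du,dz)-\alpha\int_0^tX_s(1-X_s)\,ds,
\]
where $\bar{\mathcal M}$ is a compensated Poisson measure with intensity $ds\,du\,\nu(dz)$, see \cite{BP,F}. This bounded supermartingale converges to a limit $X_\infty\in\{0,1\}$. Set
\[
h_\alpha(x):=\P_x[X_\infty=1],\qquad \as:=-\int_0^1\log(1-z)\,\nu(dz).
\]
Foucart \cite[Theorem 1.1]{F} proved that, for $x\in(0,1)$, one has $0<h_\alpha(x)<1$ if $\alpha<\as$ and $h_\alpha(x)=0$ if $\alpha>\as$. Griffiths \cite{G} showed that $h_{\as}(x)=0$. Our aim is to find how fast $h_\alpha(x)$ vanishes as $\alpha\uparrow\as$, and how fast the allele is lost when $\alpha$ is close to $\as$. There is a transition only if $\as<\infty$, and \emph{we assume this throughout}. Note that then $\int z\,\nu(dz)<\infty$.

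Let $\xi$ be the driftless subordinator whose L\'evy measure $\Pi$ is the image of $\nu$ under $z\mapsto-\log(1-z)$. Write $\bPi(u):=\Pi((u,\infty))$ and
\[
\kappa(s):=\int_0^\infty e^{-su}\bPi(u)\,du=\int_0^1\frac{1-(1-z)^s}{s}\,\nu(dz),\qquad \sigma^2:=\int_0^1\log^2(1-z)\,\nu(dz).
\]
The function $\kappa$ is convex and strictly decreasing, with $\kappa(0)=\as$, $\kappa(\infty)=0$ and $\kappa'(0+)=-\sigma^2/2\in[-\infty,0)$.

To treat finite and infinite time horizons together, let $\mathbf e_\lambda$ be an independent exponential time of rate $\lambda\ge0$, with $\mathbf e_0=\infty$, and put
\[
p_{\alpha,\lambda}(x):=\E_x[X_{\mathbf e_\lambda}],\qquad\text{so that } p_{\alpha,0}=h_\alpha .
\]
Call $(\alpha,\lambda)$ \emph{admissible} if $\lambda>0$ or $\alpha<\as$. For such a pair, let $\gamma=\gamma(\alpha,\lambda)>0$ be the unique solution of
\[
\kappa_\lambda(\gamma)=\alpha,\qquad\text{where }\kappa_\lambda(s):=\kappa(s)+\lambda/s\ \text{ and }\ \kappa_0:=\kappa .
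\]
Limits $(\alpha,\lambda)\to(\as,0)$ are taken along admissible pairs. In this limit $\gamma\to0$ and $\lambda/\gamma=\alpha-\kappa(\gamma)\to0$.

Our first result gives the order of $p_{\alpha,\lambda}$ for every $\Lambda$. Consider the equation, whose drift is Lipschitz,
\begin{equation}\label{U}
U_t=u+\xi_t-\int_0^t\big(\alpha+\kappa(e^{U_v})\big)\,dv .
\end{equation}
Let $\tau$ be the hitting time of $0$ by $U$, and put $\rho_{\alpha,\lambda}(u):=\P_u[\tau\ge\mathbf e_\lambda]$ for $u>0$.

\begin{theorem}\label{T1}
There is a constant $C$, depending only on $\Lambda$, such that
\[
\frac1C\le\frac{p_{\alpha,\lambda}(x)}{\rho_{\alpha,\lambda}(-\log(1-x))}\le C
\]
for all $x\in(0,1)$ and all admissible pairs with $\alpha\le2\as$ and $\gamma\le1/2$. This ratio tends to $1$ as $(\alpha,\lambda,x)\to(\as,0,1)$.
\end{theorem}

Without the term $\kappa(e^{U_v})$ in (\ref{U}), the survival probability would be $1-e^{-\gamma u}$. The next theorem says exactly when $\gamma$ remains the correct order, and gives the constant. Let $Y$ be a rate one Yule process and $S$ an independent compound Poisson process with jump measure $\bPi(u)du$. Define
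\[
F(n):=\E\Big[\exp\Big(-\int_0^\infty\kappa(Y_{S_t})\,dt\Big)\,\Big|\,Y_0=n\Big],\qquad H(x):=\sum_{n\ge1}F(n)\frac{x^n}{n},
\]
and, with $\ell_n:=1+\log n$,
\[
I(s):=\sum_{n\ge1}\frac{\kappa(n)-\kappa(n+1)}{\kappa(s)-\kappa(2s+1/\ell_n)},\qquad s\ge0 .
\]

\begin{theorem}\label{T2}
Let $x\in(0,1)$.
\begin{itemize}
\item[1)] For every admissible pair, $p_{\alpha,\lambda}(x)\le1-(1-x)^\gamma$. Moreover $\limsup p_{\alpha,\lambda}(x)/\gamma\le H(x)$ as $(\alpha,\lambda)\to(\as,0)$, and $H(x)>0$ if and only if $I(0)<\infty$.
\item[2)] $\liminf_{\alpha\uparrow\as}h_\alpha(x)/\gamma(\alpha,0)>0$ if and only if $\limsup_{s\downarrow0}I(s)<\infty$.
\item[3)] The following are equivalent:
\begin{itemize}
\item[(a)] $\lim_{s\downarrow0}I(s)=I(0)<\infty$;
\item[(b)] $\lim_{\alpha\uparrow\as}h_\alpha(x)/\gamma(\alpha,0)=H(x)>0$;
\item[(c)] $H>0$ on $(0,1)$ and, as $(\alpha,\lambda)\to(\as,0)$,
\[
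p_{\alpha,\lambda}(y)\sim1-e^{-\gamma H(y)}\qquad\text{uniformly in }y\in(0,1).
\]
\end{itemize}
\end{itemize}
\end{theorem}

In most cases these criteria reduce to the moment condition
\begin{equation}\label{xlogx}
\int_0^1\frac{\log(1/z)}{z}\,\Lambda(dz)<\infty .
\end{equation}

\begin{corollary}\label{C}
Let $x\in(0,1)$.
\begin{itemize}
\item[1)] Condition (\ref{xlogx}) implies (a). Under (a), $\E_x\int_0^\infty X_t\,dt\sim H(x)/(\alpha-\as)$ as $\alpha\downarrow\as$.
\item[2)] For every $\Lambda$,
\[
\lim_{\alpha\uparrow\as}\frac{h_\alpha(x)}{\as-\alpha}=\frac{2H(x)}{\sigma^2}.
\]
This limit is positive if and only if $\sigma^2<\infty$ and (\ref{xlogx}) holds.
\item[3)] Assume $\sigma^2<\infty$ and (\ref{xlogx}). If $t\to\infty$ and $(\as-\alpha)\sqrt t\to\beta\in\mathbb R$, then, with $\mathcal N$ a standard normal variable,
\[
\sqrt t\,\E_x[X_t]\longrightarrow\frac{2H(x)}{\sigma^2}\,\E[(\beta+\sigma\mathcal N)_+].
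\]
In particular $\E_x[X_t]\sim H(x)\sqrt{2/(\pi\sigma^2t)}$ when $\alpha=\as$.
\end{itemize}
\end{corollary}

When $H=0$, the fixation probability is of smaller order than $\gamma$. We find its asymptotics with no further assumption on $\Lambda$ near $0$, provided that
\begin{equation}\label{mom}
\int_0^1(1-z)^{-3\eta}\,\Lambda(dz)<\infty\quad\text{for some }\eta\in(0,1/3].
\end{equation}
Then $\kappa$ is finite on $[-3\eta,\infty)$, and for $\alpha\le\as$ we set
\[
\gamma_j:=\kappa^{-1}\big((\alpha+\kappa(j))\wedge\kappa(-\eta)\big),\qquad B_\alpha(n):=\prod_{j=1}^{n-1}\Big(1-\frac{\gamma_j}{j}\Big).
\]

\begin{theorem}\label{T3}
Under (\ref{mom}), there is a function $\widehat H:(0,1)\to(0,\infty)$ such that, for all $x\in(0,1)$,
\[
h_\alpha(x)\sim\widehat H(x)\Big/\sum_{n\ge1}\frac{B_\alpha(n)}{n}\qquad\text{as }\alpha\uparrow\as .
\]
\end{theorem}

\begin{remark}
\begin{itemize}
\item If $\alpha\ge\as$, then $\gamma\to0$ as $\lambda\downarrow0$. Since $h_\alpha\le p_{\alpha,\lambda}$, the first bound in Theorem \ref{T2} contains the extinction results of \cite{F} and \cite{G}.
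\item The threshold $\as$ was announced by Der, Epstein and Plotkin \cite{DEP}. The dichotomy was extended to $\Xi$-coalescents with frequency-dependent selection by Gonz\'alez Casanova and Span\`o \cite{GS}, and to random environments in \cite{GSW}. Cordero, Hummel and V\'echambre \cite{CHV} treat general selection by comparing the Siegmund dual with L\'evy processes. For fixed non-critical parameters, they represent the fixation probability and bound the speed of convergence to the boundary. To our knowledge, rates near the threshold were not previously known beyond explicitly solvable examples.
\item The correction $\kappa(e^u)$ in (\ref{U}) is due to Kersting, Schweinsberg and Wakolbinger \cite{KSW}, who used it to approximate the logarithm of the number of blocks of a neutral coalescent with dust. At $\alpha=\as$ the mean drift of $U$ vanishes at infinity, as in Lamperti's problem \cite{L}. The use of Doob transforms by almost harmonic functions is borrowed from that field, see Denisov, Korshunov and Wachtel \cite{DKW}.
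\end{itemize}
\end{remark}

The following examples are checked at the end of the paper.

\begin{example}\label{Ex}
Write $\delta:=\as-\alpha$, let $\delta\downarrow0$, and fix $x\in(0,1)$.
\begin{itemize}
\item If $\Lambda(dz)=z^2dz$, then $\as=1$ and $h_\alpha(x)\sim\delta\sum_{n\ge1}x^n/(n+2)$.
\item If (\ref{xlogx}) holds and $\bPi(u)\sim u^{-1-a}$ as $u\to\infty$, with $a\in(0,1)$, then $h_\alpha(x)\sim H(x)\,(a\delta/\Gamma(1-a))^{1/a}$.
\item Let $\Lambda(dz)=|\log z|^{-1-a}1_{z<z_0}\,dz$, with $a>0$ and $z_0\in(0,1)$. The transition is linear if $a>1$. Otherwise
\[
h_\alpha(x)\asymp\delta^{\,1+2/\sigma^2}\quad(a=1),\qquad \log h_\alpha(x)\sim-\frac{2\,(a\delta)^{1-1/a}}{(1-a)\sigma^2}\quad(a<1).
\]
For $a=1$, the exponent takes every value in $(1,\infty)$ as $z_0$ varies.
\end{itemize}
\end{example}

As in \cite{F}, we work with the dual chain $(R_t,t\ge0)$ on $\N=\{1,2,\dots\}$. It jumps from $m$ to $m+1$ at rate $\alpha m$. At rate $\nu(dz)$ it moves from $m$ to $(\mathrm{Bin}(m,1-z)+1)\wedge m$. It is irreducible and non-explosive, it satisfies $\E_x[X_t^n]=\E_n[x^{R_t}]$, and its positive recurrence implies $h_\alpha>0$ on $(0,1)$, see \cite{F}. Foucart showed that it is positive recurrent for $\alpha<\as$ and transient for $\alpha>\as$. At the threshold the answer depends on $\Lambda$.

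\begin{theorem}\label{T4}
Let $\alpha=\as$.
\begin{itemize}
\item[1)] If $I(0)<\infty$, in particular under (\ref{xlogx}), then $R$ is null recurrent.
\item[2)] Under (\ref{mom}), $R$ is transient if $\sum_n1/(nB_{\as}(n))<\infty$, and null recurrent otherwise.
\end{itemize}
\end{theorem}

In the last example with $a=1$, the critical chain is transient if and only if $\sigma^2<2$.

\section{A Yule representation and study of the threshold}

The letters $c,C$ denote positive constants which depend only on $\Lambda$ (and on $\eta$), and $\asymp$ denotes two-sided bounds with such constants, unless stated otherwise. We write $\Delta_n:=\kappa(n)-\kappa(n+1)$.

\subsection{A comparison principle}

Recall that $\P_n[Y_u=m]=\binom{m-1}{n-1}e^{-nu}(1-e^{-u})^{m-n}$ for $m\ge n$. Define the upper triangular kernel
\[
K(n,m):=\int_0^\infty(\bPi(u)+\lambda)\,\P_n[Y_u=m]\,du .
\]
Its diagonal is $K(n,n)=\kappa_\lambda(n)$. The beta integral for binomial tails reads
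\[
\P[\mathrm{Bin}(m,e^{-v})\le n-1]=m\int_0^v\P_n[Y_u=m]\,du,\qquad v\in[0,\infty].
\]
Integrating this against $\Pi(dv)+\lambda\delta_\infty(dv)$ gives
\begin{equation}\label{flux}
mK(n,m)=r(m,n)+\lambda\qquad(n<m),
\end{equation}
where $r(m,n)$ is the rate at which $R$ jumps from $m$ into $\{1,\dots,n\}$. We shall study the equation
\begin{equation}\label{main}
Kq(n)=(\alpha+\kappa_\lambda(n))\,q(n),\qquad n\ge1 .
\end{equation}
For $\lambda=0$ it says that, under the measure $q(n)/n$, the upward and downward flows of $R$ between $n$ and $n+1$ balance. Recursions of this kind appear in \cite{BLW,CM}.

\begin{lemma}\label{comp}
Let $(\alpha,\lambda)$ be admissible, let $q:\N\to(0,\infty)$ satisfy $\sum q(n)/n<\infty$, and put
\[
g(x):=\sum_{n\ge1}\frac{q(n)}{n}x^n\Big/\sum_{n\ge1}\frac{q(n)}{n}.
\]
If $Kq\le(\alpha+\kappa_\lambda)q$, then $p_{\alpha,\lambda}\le g$. If $Kq\ge(\alpha+\kappa_\lambda)q$, then $p_{\alpha,\lambda}\ge g$.
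\end{lemma}

\begin{proof}
We may assume $\sum q(n)/n=1$. By It\^o's formula, $\E_x[X_t^m]=x^m+\int_0^t\E_x[a_m(X_v)]dv$, where, with $y=1-x$,
\[
a_m(x)=\int_0^1\Big[x\big((x+zy)^m-x^m\big)-yx^m\big(1-(1-z)^m\big)\Big]\nu(dz)-\alpha myx^m .
\]
Since $mw(1-w)^{m-1}\le1$ on $[0,1]$, the first term in the bracket is at most $1\wedge\frac z{1-z}\le2z$ and the second is at most $z$. Hence $|a_m|\le2\int z\,\nu(dz)+\alpha$ for all $m$, and we may sum over $m$ with the weights $q(m)/m$.

The bracket equals $\E[x^{(\mathrm{Bin}(m,1-z)+1)\wedge m}]-x^m$. From $x^k-x^m=(1-x)\sum_{n=k}^{m-1}x^n$ and (\ref{flux}), we get
\[
a_m(x)+\lambda(x-x^m)=(1-x)\Big[\sum_{n<m}mK(n,m)x^n-\alpha mx^m\Big].
\]
The weighted sum of the left-hand sides is a bounded function $D$ with $D(1)=0$ and
\[
D(x)=(1-x)\sum_{n\ge1}x^n\big[Kq(n)-(\alpha+\kappa_\lambda(n))q(n)\big],\qquad x<1 .
\]
It satisfies
\[
e^{-\lambda t}\E_x[g(X_t)]+\int_0^t\lambda e^{-\lambda v}\E_x[X_v]\,dv=g(x)+\int_0^te^{-\lambda v}\E_x[D(X_v)]\,dv .
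\]
As $t\to\infty$, the left-hand side tends to $p_{\alpha,\lambda}(x)$. For $\lambda=0$ this holds because $g$ is continuous, $g(0)=0$ and $g(1)=1$. The sign of $D$ gives the result.
\end{proof}

Let $G_n$ be a gamma variable of shape $n$ and scale $1$, independent of $Y$. A geometric sum of exponential variables is exponential, so
\begin{equation}\label{inter}
\text{under }\P_n,\quad G_{Y_u}\text{ has the law of }e^uG_n .
\end{equation}
For $s<1$ put $b_s(n):=\prod_{j=1}^{n-1}(1-s/j)=\E[G_n^{-s}]/\Gamma(1-s)$. By (\ref{inter}),
\begin{equation}\label{eig}
\E_n[b_s(Y_u)]=e^{-su}b_s(n)\qquad\text{and}\qquad Kb_s=\kappa_\lambda(s)\,b_s,
\end{equation}
where the second identity requires $s>0$ if $\lambda>0$. Uniformly in $n\ge1$ and $s\in[-1,1/2]$,
\begin{equation}\label{bs}
\log b_s(n)=-s\log n+O(|s|).
\end{equation}
For $s\in(0,1)$, the weights $w_s(n):=sb_s(n)/n=b_s(n)-b_s(n+1)$ form the Sibuya distribution, whose generating function is $1-(1-x)^s$.

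\subsection{Approximate solutions}

We show that an approximate solution of (\ref{main}) is close to an exact one, uniformly in the parameters.

\begin{lemma}\label{block}
Let $B:\N\to(0,\infty)$ satisfy $KB\le C_0B$ and
\begin{equation}\label{lowB}
B(m)\ge c_0\,\frac nm\,B(n)\qquad\text{for }m\ge n .
\end{equation}
Let $(J_k,k\ge0)$ be the non-decreasing chain with transition probabilities $K(n,m)B(m)/KB(n)$. From any starting point, the mean number of its visits to $[2^i,2^{i+1})$ is bounded by a constant depending only on $\Lambda$, $c_0$ and $C_0$.
\end{lemma}

\begin{proof}
Choose $a>0$ with $\bPi(3a)>0$. Then
\[
\P_n[J_1\ge e^an]\ge\frac{c_0}{C_0}\,\bPi(3a)\int_{2a}^{3a}\E_n\Big[\frac n{Y_u};\,Y_u\ge e^an\Big]du .
\]
The integral is positive for each $n$. It has a positive limit as $n\to\infty$, because $Y_u/n\to e^u$ in probability. So the chain leaves any interval $[y,e^ay)$ for good at each step with a probability bounded from below. A dyadic block is covered by $\lceil a^{-1}\log2\rceil$ such intervals.
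\end{proof}

\begin{lemma}\label{pert}
Let $(\alpha,\lambda)$ range over a bounded set on which $\alpha$ is bounded away from $0$. For each pair let $B$ be a positive function satisfying (\ref{lowB}) and
\begin{equation}\label{err}
|\varepsilon(n)|\le\sum_{j\ge n}d_j\Big(\frac nj\Big)^\eta,\qquad\text{where }\varepsilon(n):=\frac{KB(n)}{B(n)}-\alpha-\kappa_\lambda(n).
\end{equation}
Assume that $c_0>0$, $\eta>0$ and the summable sequence $d_j\ge0$ do not depend on $(\alpha,\lambda)$. Then (\ref{main}) has a solution $q=Bf$ such that, uniformly in $(\alpha,\lambda)$, the function $f$ is bounded away from $0$ and $\infty$, and $f(n)\to1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
By (\ref{err}), Lemma \ref{block} applies with a uniform constant $C_0$. Summing over dyadic blocks shows that $\E_n\sum_k(J_k/j)^\eta1_{J_k\le j}$ is uniformly bounded, and it vanishes for $j<n$. Hence $v:=\varepsilon/(\alpha+\kappa_\lambda)$ satisfies, for a uniform constant $C_1$,
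\[
\E_n\sum_{k\ge0}|v(J_k)|\le\omega_n:=C_1\sum_{j\ge n}d_j .
\]
Choose $n_1$ with $\omega_{n_1}\le1/3$. For $n\ge n_1$ put $f(n):=\E_n\prod_{k\ge0}(1+v(J_k))$. Expanding the product and using the Markov property, as in Khas'minskii's lemma, we get
\[
|f(n)-1|\le\sum_{i\ge1}\omega_n^i\le\tfrac12 .
\]
Conditioning on the first step shows that $q=Bf$ solves (\ref{main}) for $n\ge n_1$.

For $n=n_1-1,\dots,1$ define $q(n):=\alpha^{-1}\sum_{m>n}K(n,m)q(m)$, which is (\ref{main}) at $n$. For these finitely many $n$, the function $f=q/B$ satisfies
\[
\frac{c_0K(n,n+1)}{2\alpha}\,f(n+1)\le f(n)\le\frac{C_0}{\alpha}\sup_{m>n}f(m).
\]
Since $K$ increases with $\lambda$, these bounds are uniform.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Here $\alpha\le2\as$ and $\gamma\le1/2$. Thus $\alpha\ge\kappa(1/2)$ and $\lambda\le\alpha\gamma\le\as$.

\begin{lemma}\label{LQ}
One has $\rho_{\alpha,\lambda}(u)=\int_0^uQ(v)dv$, where $Q:\mathbb R\to(0,\infty)$ is continuous, $\int_0^\infty Q=1$, and for all real $u$,
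\begin{gather}
(\alpha+\kappa(e^u))\,Q(u)=\int_0^\infty(\bPi(v)+\lambda)\,Q(u+v)\,dv,\label{Qeq}\\
e^{-\gamma v}\le Q(u+v)/Q(u)\le e^{(v+1)\chi(u)}\qquad(v\ge0).\label{Qreg}
\end{gather}
The function $\chi$ depends only on $\Lambda$, is bounded, and decreases to $0$ at $+\infty$.
\end{lemma}

\begin{proof}
Let $S'$ and $S''$ be compound Poisson processes with jump measures $e^{-\gamma v}(\bPi(v)+\lambda)dv$ and $e^{-v/2}\bPi(v)dv$. The first measure has mass $\alpha$ and dominates the second. For $k\ge1$ put $V_k(u):=\kappa(e^u)1_{u\le k}$ and
\[
\phi_k(u):=\E\exp\Big(-\int_0^\infty V_k(u+S'_t)\,dt\Big).
\]
This function is positive and non-decreasing. Conditioning on the first jump gives
\begin{equation}\label{phik}
(\alpha+V_k(u))\,\phi_k(u)=\int_0^\infty e^{-\gamma v}(\bPi(v)+\lambda)\,\phi_k(u+v)\,dv .
\end{equation}
The Markov property at time $t$ gives $\phi_k(u)\ge e^{-t\kappa(e^u)}\P[S''_t\ge1]\,\phi_k(u+1)$. Therefore
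\[
\phi_k(u+1)\le e^{\chi(u)}\phi_k(u),\qquad\chi(u):=\inf_{t>0}\big\{t\kappa(e^u)-\log\P[S''_t\ge1]\big\},
\]
and $\chi$ has the stated properties. In particular $\phi_k(v)/\phi_k(0)\le C_\gamma e^{\gamma v/2}$ for $v\ge0$, with $C_\gamma$ independent of $k$.

By Helly's theorem, a subsequence of $\phi_k/\phi_k(0)$ converges pointwise to a positive non-decreasing function $\phi$. Let $Q$ be the multiple of $e^{-\gamma u}\phi(u)$ with $\int_0^\infty Q=1$. It is bounded on $[0,\infty)$ and satisfies (\ref{Qreg}). Dominated convergence in (\ref{phik}) yields (\ref{Qeq}). The right-hand side of (\ref{Qeq}) is continuous in $u$, hence so is $Q$.

Put $\bar Q(u):=\int_u^\infty Q$. By Fubini's theorem, (\ref{Qeq}) says that the generator of $U$ maps $\bar Q$ to $\lambda\bar Q$. So $e^{-\lambda(t\wedge\tau)}\bar Q(U_{t\wedge\tau})$ is a bounded martingale, and $\bar Q(U_\tau)=1$ on $\{\tau<\infty\}$. For $\lambda>0$ this gives $\bar Q(u)=\E_u[e^{-\lambda\tau}]=1-\rho_{\alpha,\lambda}(u)$. For $\lambda=0$, martingale convergence shows that $U_t$ converges in $[0,\infty]$ on $\{\tau=\infty\}$. The limit is infinite, because jumps larger than some fixed size occur at arbitrarily late times. Hence $\bar Q(u)=\P_u[\tau<\infty]$.
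\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By (\ref{Qreg}), for all real $u$ and $v$,
\begin{equation}\label{Qreg2}
c\,e^{-C|v|}\le Q(u+v)/Q(u)\le C\,(e^{Cv}+e^{-v/2}).
\end{equation}
For fixed $v$, this ratio tends to $1$ as $u\to\infty$ and $\gamma\to0$.

Put $B(n):=\E[Q(\log G_n)]$ and $\zeta_n:=\log(G_n/n)$. For each $s>-1$, the moments $\E[e^{s\zeta_n}]=\Gamma(n+s)/(n^s\Gamma(n))$ are bounded in $n$. Also $\|\zeta_n\|_3=O(n^{-1/2})$. The upper bound in (\ref{Qreg2}) at $v=\zeta_n$ is thus bounded in $L^{3/2}$, and $B(n)\asymp Q(\log n)$. Together with (\ref{Qreg}), this gives (\ref{lowB}).

By (\ref{inter}) and (\ref{Qeq}),
\[
KB(n)=\E\big[(\alpha+\kappa(G_n))\,Q(\log G_n)\big].
\]
Since $s|\kappa'(s)|\le\as$, we have $|\kappa(G_n)-\kappa(n)|\le\as|\zeta_n|$. H\"older's inequality then yields $|\varepsilon(n)|\le\lambda/n+Cn^{-1/2}$. So (\ref{err}) holds with $\eta=1$ and $d_j=Cj^{-3/2}$. Let $q=Bf$ be given by Lemma \ref{pert}.

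Let $x\in(0,1]$ and $L:=-\log(1-x)\in(0,\infty]$. Summing the gamma densities gives
\[
\sum_{n\ge1}B(n)\frac{x^n}n=\int_0^\infty Q(\log y)\,\frac{e^{-(1-x)y}-e^{-y}}y\,dy=\int_0^L\E[Q(u+\zeta_1)]\,du .
\]
By (\ref{Qreg2}), $\E[Q(u+\zeta_1)]\asymp Q(u)$. Hence
\begin{equation}\label{num}
\sum_{n\ge1}q(n)\frac{x^n}n\asymp\int_0^LQ(u)\,du .
\end{equation}
At $x=1$ the right-hand side is $1$. Lemma \ref{comp} now gives the two-sided bound.

Finally let $\gamma\to0$ and $L\to\infty$, the value $L=\infty$ being allowed. Then $\int_0^LQ/Q(0)\ge\int_0^Le^{-\gamma u}du\to\infty$. On the other hand, any fixed number of terms of the above series, and any fixed bounded range of $u$, contribute $O(Q(0))$. Moreover $f(n)\to1$ uniformly, and $\E[Q(u+\zeta_1)]/Q(u)\to1$ as $u\to\infty$ and $\gamma\to0$, by dominated convergence. So the ratio of the two sides of (\ref{num}) tends to $1$. Applying this at $x$ and at $1$ completes the proof.
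\end{proof}

\subsection{Proof of Theorem \ref{T2} and Corollary \ref{C}}

Let $s\in(0,1/2]$ and $0\le\lambda\le\kappa(1)$, or let $s=\lambda=0$. Let $Y^s$ be the pure birth process with rate $n-s$ at $n$. By (\ref{eig}), it is the Doob transform of $Y$ by $b_s$. Let $S^s$ be an independent compound Poisson process with jump measure $e^{-su}(\bPi(u)+\lambda)du$, and put $Z_t:=Y^s_{S^s_t}$. The process $Z$ moves from $n$ to $m\ge n$ at rate $K(n,m)b_s(m)/b_s(n)$, and these rates sum to $\kappa_\lambda(s)$.

For $M\le\infty$, let $T_M$ be the time spent by $Z$ in $[1,M]$, and define
\[
f_s^M(n):=\E_n\exp\Big(-\int_0^{T_M}\kappa_\lambda(Z_t)\,dt\Big).
\]
By coupling the birth processes, $f_s^M$ is non-decreasing. It equals $1$ beyond $M$, and $f_0^M\downarrow f_0^\infty=F$. Conditioning on the first jump of $S^s$ shows that $q=b_sf_s^M$ satisfies
\begin{equation}\label{FK}
Kq(n)=\big(\kappa_\lambda(s)+\kappa_\lambda(n)1_{n\le M}\big)\,q(n).
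\end{equation}
For $M<\infty$, Lemma \ref{comp} therefore gives
\begin{align}
p_{\alpha,\lambda}(x)&\le\frac{\sum_nw_\gamma(n)f_\gamma^M(n)x^n}{\sum_nw_\gamma(n)f_\gamma^M(n)}\le\frac{\sum_nw_\gamma(n)f_\gamma^M(n)x^n}{b_\gamma(M+1)},\label{up}\\
p_{\alpha,\lambda}(x)&\ge\sum_nw_s(n)f_s^M(n)x^n\qquad\text{if }s>0\text{ and }\kappa_\lambda(M)\le\kappa_\lambda(s)-\kappa_\lambda(\gamma).\label{low}
\end{align}

If $s\to0$ and $\lambda/s\to0$, the rates of $Z$ from any given state converge to those for $s=\lambda=0$, and so does their sum. They thus converge in $\ell^1$. Backward induction from $n=M$ shows that, for fixed $M<\infty$,
\begin{equation}\label{cv}
f_s^M\longrightarrow f_0^M\quad\text{uniformly on }\N .
\end{equation}
For $M\le N$ and $j\ge1$, the strong Markov property at $T_M$ gives
\begin{equation}\label{split}
f_s^M(n)\,f_s^N(M)\le f_s^N(n)\le f_s^M(n)\,f_s^N(j)+\P_n[Z_{T_M}>j].
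\end{equation}

We shall truncate at $N_s:=\lfloor e^{1/s}\rfloor$, with $N_0:=\infty$, and we write $f_s:=f_s^{N_s}$. The function $\psi_s(r):=\kappa(s)-\kappa(s+r)$ is increasing and concave, and vanishes at $0$. The tails of the series $I(s)$ are
\[
I_n(s):=\sum_{m\ge n}\frac{\Delta_m}{\psi_s(s+1/\ell_m)}.
\]
Each term converges as $s\downarrow0$ to its value at $0$. So condition (a) is equivalent to
\begin{equation}\label{UI}
\lim_{n\to\infty}\limsup_{s\downarrow0}I_n(s)=0 .
\end{equation}
For $s>0$ we have $s/2\le1/\ell_{N_s}\le s$, and consequently
\begin{equation}\label{kN}
\kappa(N_s)=\sum_{m\ge N_s}\Delta_m\le\psi_s(2s)\,I_{N_s}(s).
\end{equation}

\begin{lemma}\label{est}
One has $f_s(n)\ge e^{-CI_n(s)}$. If $\lambda=0$ and $n^2\le N_s$, then $f_s(n)\le1/(1+cI_{n^2}(s))$.
\end{lemma}

\begin{proof}
Let $V:=\kappa_\lambda1_{[1,N_s]}$ and $A:=\int_0^\infty V(Z_t)dt$. Pathwise,
\[
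1-e^{-A}\ge\int_0^\infty V(Z_t)\exp\Big(-\int_t^\infty V(Z_v)dv\Big)dt .
\]
By the Markov property and monotonicity, $1-f_s(n)\ge f_s(n)\E_n[A]$. With Jensen's inequality, we obtain
\begin{equation}\label{JK}
e^{-\E_n[A]}\le f_s(n)\le1/(1+\E_n[A]).
\end{equation}
Since $n\kappa(n)\ge\kappa(1)\ge\lambda$, we have $\kappa\le\kappa_\lambda\le2\kappa$ on $\N$. Thus
\begin{equation}\label{EA}
\E_n[A]\asymp\sum_{m\ge n}\Delta_m\,\E_n[T_{m\wedge N_s}].
\end{equation}

The Laplace exponent $\psi$ of $S^s$ is at least $\psi_s$, with equality if $\lambda=0$. The renewal function $\mathcal U(v):=\int_0^\infty\P[S^s_t<v]dt$ satisfies the classical bounds
\[
\frac1{4\psi(1/v)}\le\mathcal U(v)\le\frac e{\psi(1/v)} .
\]
Indeed, Markov's inequality gives $1-2t\psi(1/v)\le\P[S^s_t<v]\le e^{1-t\psi(1/v)}$.

Now $\E_n[T_m]=\E[\mathcal U(\theta)]$, where $\theta$ is a sum of independent exponential variables of rates $j-s$, $n\le j\le m$. We have $\E[\theta]\le2\ell_m$, and concavity gives $\psi_s(1/\ell_m)\le(1+v/\ell_m)\psi_s(1/v)$ for $v>0$. Therefore
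\[
\E_n[T_m]\le3e/\psi_s(1/\ell_m).
\]
If $m\ge n^2$, then $\E[\theta]\ge\frac12\log(m+1)\ge\ell_m/4$. As $\E[\theta^2]\le2\E[\theta]^2$, the Paley--Zygmund inequality gives $\P[\theta\ge\ell_m/8]\ge1/8$. For $\lambda=0$ and $m\ge n^2$, it follows that
\[
\E_n[T_m]\ge\frac1{32\,\psi_s(8/\ell_m)}\ge\frac1{256\,\psi_s(1/\ell_m)} .
\]
Finally $(s+1/\ell_m)/3\le1/\ell_{m\wedge N_s}\le s+1/\ell_m$, so that $\psi_s(1/\ell_{m\wedge N_s})\asymp\psi_s(s+1/\ell_m)$. Inserting these bounds in (\ref{EA}) and (\ref{JK}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Statement 1).} If $\gamma<1$, the first bound is Lemma \ref{comp} with $q=b_\gamma$. If $\gamma\ge1$, it follows from $p_{\alpha,\lambda}(x)\le x$. By (\ref{up}) and (\ref{cv}), $\limsup p_{\alpha,\lambda}(x)/\gamma\le\sum_nf_0^M(n)x^n/n$, which decreases to $H(x)$ as $M\to\infty$. Lemma \ref{est} at $s=0$ shows that $F\equiv0$ if $I(0)=\infty$. If $I(0)<\infty$, it shows that $F>0$ and $F(n)\to1$.

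\medskip
\emph{Statement 2).} Here $\lambda=0$ and $\alpha=\kappa(\gamma)$. Suppose that $I(\gamma)\to\infty$ along a sequence $\gamma\to0$. Then $I_{n^2}(\gamma)\to\infty$ for each $n$, so $f_\gamma(n)\to0$. By (\ref{bs}), $b_\gamma(N_\gamma+1)\to e^{-1}$. Thus (\ref{up}) with $M=N_\gamma$ gives $h_\alpha(x)/\gamma\to0$ along this sequence.

Conversely, suppose that $I(s)\le k/2$ for all small $s>0$, where $k$ is an integer. By (\ref{kN}) and concavity, $\kappa(N_s)\le k(\kappa(s)-\kappa(2s))$ for these $s$. Take $\gamma$ small and $s:=2^{-k}\gamma$. Then
\[
\kappa(s)-\kappa(\gamma)=\sum_{i=0}^{k-1}\big(\kappa(2^is)-\kappa(2^{i+1}s)\big)\ge\frac1k\sum_{i=0}^{k-1}\kappa(N_{2^is})\ge\kappa(N_s).
\]
So (\ref{low}) applies with $M=N_s$. By Lemma \ref{est}, $h_\alpha(x)\ge e^{-Ck}(1-(1-x)^s)$, which is of order $\gamma$.

\medskip
\emph{Statement 3), (a) implies (c).} Put $W_s(y):=\sum_nw_s(n)F(n)y^n$. By (\ref{split}), $f_0^M\le F/F(M)$. Hence (\ref{up}) and (\ref{cv}) give
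\[
\limsup\,\sup_y\,p_{\alpha,\lambda}(y)/W_\gamma(y)\le1/F(M),
\]
and the right-hand side tends to $1$ as $M\to\infty$.

For the lower bound, fix $a\in(0,1)$ and take $s:=a\gamma$. By (\ref{UI}), $I_{N_s}(s)\to0$. By (\ref{kN}) and concavity, $\kappa(N_s)=o(\psi_s(\gamma-s))=o(\kappa(s)-\kappa(\gamma))$. Also $\lambda/N_s\le\lambda/s-\lambda/\gamma$ for small $\gamma$. So (\ref{low}) eventually applies at level $N_s$. For fixed $M$, (\ref{split}) and Lemma \ref{est} give $f_s\ge e^{-CI_M(s)}f_s^M$, and $f_s^M\to f_0^M\ge F$ uniformly. Since $w_s\ge a\,w_\gamma$, we find
\[
\liminf\,\inf_y\,p_{\alpha,\lambda}(y)/W_\gamma(y)\ge a\exp\big(-C\limsup_{s\downarrow0}I_M(s)\big).
\]
Letting $M\to\infty$ and $a\to1$ shows that $p_{\alpha,\lambda}\sim W_\gamma$ uniformly.

It remains to compare $W_\gamma$ with $1-e^{-\gamma H}$ as $\gamma\to0$. On any interval $(0,y_0]$ with $y_0<1$, both are uniformly equivalent to $\gamma H$, because $b_\gamma(n)\uparrow1$ and $H(y)\ge F(1)y$. Now let also $y\to1$, and put $L:=-\log(1-y)$. Then $H(y)\sim L$, so $1-e^{-\gamma H(y)}\sim1-e^{-\gamma L}$. For each $M$,
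\[
0\le1-e^{-\gamma L}-W_\gamma(y)\le\gamma\ell_M+(1-F(M))(1-e^{-\gamma L}),
\]
and $\gamma=o(1-e^{-\gamma L})$. Hence $W_\gamma(y)\sim1-e^{-\gamma L}$ too. This proves (c), which clearly implies (b).

\medskip
\emph{Statement 3), (b) implies (a).} Let $\lambda=0$, and suppose that $H(x)>0$ but (\ref{UI}) fails. There are then $c_1>0$ and numbers $s_j\in(0,1/j]$, $j\ge2$, with $I_{j^2}(s_j)\ge c_1$. As $j^2\le N_{s_j}$, Lemma \ref{est} shows that $f_{s_j}(j)$ converges along a subsequence to some $a<1$.

Apply the first bound in (\ref{up}) along this subsequence, with $\gamma=s_j$ and truncation level $N_\gamma$. Its denominator is at least
\[
f_\gamma(j)\,b_\gamma(j)+(1-f_\gamma(j))\,b_\gamma(N_\gamma+1),
\]
which tends to $a+(1-a)/e$ by (\ref{bs}). For fixed $n\le M$, the $\ell^1$ convergence of the rates gives $\P_n[Z_{T_M}>j]\to0$. By (\ref{cv}) and (\ref{split}), $\limsup f_\gamma(n)\le af_0^M(n)$ for all $M\ge n$, and so $\limsup f_\gamma(n)\le aF(n)$. Along the subsequence we therefore have
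\[
\limsup\frac{h_\alpha(x)}\gamma\le\frac{a}{a+(1-a)/e}\,H(x)<H(x),
\]
and (b) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
1) Summation by parts and $1-(1-z)^n\asymp1\wedge nz$ give
\[
\sum_n\Delta_n\ell_n\asymp\sum_n\frac{\kappa(n)}n\asymp\int_0^1z\log(e/z)\,\nu(dz).
\]
So (\ref{xlogx}) means that $\sum\Delta_n\ell_n<\infty$. For $s\le1/2$ we have $\psi_s(s+1/\ell_n)\ge\psi_{1/2}(1)/\ell_n$, and (a) follows by dominated convergence. For fixed $\alpha>\as$ and $\lambda\downarrow0$, we have $p_{\alpha,\lambda}(x)/\lambda\to\E_x\int_0^\infty X_tdt$ and $\lambda/\gamma\to\alpha-\as$. The second claim thus follows from (c).

2) For $\lambda=0$, $\gamma/(\as-\alpha)\to2/\sigma^2$. If $\sigma^2=\infty$, the limit is $0$ by Theorem \ref{T2}, 1). If $\sigma^2<\infty$ and (\ref{xlogx}) fails, then $I(0)=\infty$ because $\psi_0(r)\le\sigma^2r/2$. Hence $H=0$ and the limit is again $0$. In the remaining case, (b) applies.

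3) Write $\alpha=\alpha_t$ and take $\lambda=r/t$ with $r>0$. The equation for $\gamma$ reads $\gamma(\as-\kappa(\gamma))-(\as-\alpha)\gamma=\lambda$. So $\sqrt t\,\gamma\to(\beta+\sqrt{\beta^2+2\sigma^2r})/\sigma^2$. By (c), the non-increasing functions $m_t(v):=\sqrt t\,\E_x[X_{tv}]$ satisfy
\[
\int_0^\infty re^{-rv}m_t(v)\,dv\longrightarrow H(x)\,\frac{\beta+\sqrt{\beta^2+2\sigma^2r}}{\sigma^2}.
\]
Let $\varphi_v$ be the density of $\beta v+\sigma\sqrt v\,\mathcal N$. The first passage formula for Brownian motion with drift states that
\[
\int_0^\infty e^{-rv}\,\frac yv\,\varphi_v(y)\,dv=\exp\Big(-y\,\frac{\sqrt{\beta^2+2\sigma^2r}-\beta}{\sigma^2}\Big),\qquad y>0 .
\]
Integrating in $y$ shows that the above limit is $\int_0^\infty re^{-rv}m(v)dv$, where
\[
m(v):=\frac{2H(x)}{\sigma^2v}\,\E[(\beta v+\sigma\sqrt v\,\mathcal N)_+].
\]
By the continuity theorem for Laplace transforms, $\int_0^vm_t\to\int_0^vm$ for all $v$. Since $m_t$ is monotone and $m$ is continuous, $m_t(1)\to m(1)$.
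\end{proof}

\subsection{Proof of Theorems \ref{T3} and \ref{T4}}

From now on $\lambda=0$. Under (\ref{mom}), relations (\ref{eig}) and (\ref{bs}) with $s=-3\eta$ give
\begin{equation}\label{Kmom}
\sum_{m\ge n}K(n,m)(m/n)^{3\eta}\le C .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
We apply Lemma \ref{pert} to $B=B_\alpha$, for $\alpha\in[\kappa(\eta),\as]$. The sequence $(\gamma_j)$ is non-decreasing and lies in $[-\eta,\eta]$. By (\ref{bs}),
\begin{equation}\label{Bgrowth}
c\,(n/m)^\eta\le B(m)/B(n)\le C\,(m/n)^\eta\qquad(m\ge n),
\end{equation}
which implies (\ref{lowB}). As $|\kappa'|\ge|\kappa'(\eta)|$ on $[-\eta,\eta]$, we also have $\gamma_j-\gamma_n\le C(\kappa(n)-\kappa(j))$ for $j\ge n$.

Using (\ref{eig}) with $s=\gamma_n$, and then (\ref{Kmom}), we get
\begin{align*}
0\le\kappa(\gamma_n)-\frac{KB(n)}{B(n)}
&=\sum_{m>n}K(n,m)\frac{b_{\gamma_n}(m)}{b_{\gamma_n}(n)}\Big[1-\prod_{j=n}^{m-1}\Big(1-\frac{\gamma_j-\gamma_n}{j-\gamma_n}\Big)\Big]\\
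&\le C\sum_{m>n}K(n,m)\Big(\frac mn\Big)^{\eta}(\kappa(n)-\kappa(m))\log\frac mn\\
&\le C\sum_{j\ge n}\Delta_j\sum_{m>j}K(n,m)\Big(\frac mn\Big)^{2\eta}\le C\sum_{j\ge n}\Delta_j\Big(\frac nj\Big)^\eta .
\end{align*}
The difference $\kappa(\gamma_n)-\alpha-\kappa(n)$ is bounded, and it vanishes as soon as $\as+\kappa(n)\le\kappa(-\eta)$. Hence (\ref{err}) holds with $d_j=C\Delta_j$. Let $q_\alpha$ be the resulting solution of (\ref{main}). Then $q_\alpha\asymp B_\alpha$, and $q_\alpha(n)/B_\alpha(n)\to1$ uniformly in $\alpha$.

We check that $\alpha\mapsto q_\alpha(n)$ is continuous. Put $q_\alpha^N(n):=B_\alpha(n)$ for $n>N$, and define recursively $q^N_\alpha(n):=\alpha^{-1}\sum_{m>n}K(n,m)q^N_\alpha(m)$ for $n=N,\dots,1$. By (\ref{Kmom}), (\ref{Bgrowth}) and dominated convergence, $q_\alpha^N(n)$ is continuous in $\alpha$. The recursion has positive coefficients and is also satisfied by $q_\alpha$. Therefore
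\[
|q_\alpha(n)/q_\alpha^N(n)-1|\le\sup_{m>N}|q_\alpha(m)/B_\alpha(m)-1|,
\]
which tends to $0$ uniformly in $\alpha$ as $N\to\infty$. Continuity follows.

For $\alpha<\as$ we have $\gamma_j\to\gamma>0$, so $\Sigma(\alpha):=\sum B_\alpha(n)/n$ is finite. Lemma \ref{comp} gives
\[
h_\alpha(x)=\sum_nq_\alpha(n)\frac{x^n}n\Big/\sum_n\frac{q_\alpha(n)}n .
\]
As $\alpha\uparrow\as$, the numerator tends to $\widehat H(x):=\sum q_{\as}(n)x^n/n\in(0,\infty)$, because $q_\alpha(n)\le Cn^\eta$. At $\alpha=\as$ all $\gamma_j$ are negative, so $B_{\as}$ is increasing, and Fatou's lemma gives $\Sigma(\alpha)\to\infty$. Any finite number of terms of the denominator is thus negligible, and the denominator is equivalent to $\Sigma(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Since $h_{\as}=0$ on $(0,1)$, the chain is not positive recurrent. Start it from $1$ and stop it when it hits $N+1$. For $n\le N$, let $g_N(n)/n$ be the mean time it spends at $n$, and put $g_N(n):=0$ for $n>N$. For $n\le N$, the stopped chain leaves $\{1,\dots,n\}$ exactly once more than it re-enters this set. Taking expectations and using (\ref{flux}),
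\[
(\as+\kappa(n))\,g_N(n)=1+Kg_N(n),\qquad n\le N .
\]
Put $P(n,m):=K(n,m)/(\as+\kappa(n))$. This kernel is triangular with diagonal entries less than $1$. Hence $g_N=\sum_{k\ge0}P^k\big(1_{[1,N]}/(\as+\kappa)\big)$. Letting $N\to\infty$ and using non-explosion, we see that
\begin{equation}\label{crit}
R\text{ is transient}\iff\sum_{k\ge0}P^k\mathbf 1(1)<\infty .
\end{equation}

1) By (\ref{FK}) with $s=0$ and $M=\infty$, we have $PF=F$. If $I(0)<\infty$, then $P^k\mathbf 1(1)\ge F(1)>0$ for all $k$, so $R$ is recurrent.

2) Let $q=q_{\as}$, so that $Pq=q$ and $q\asymp B_{\as}$. The chain $J$ associated with $q$ in Lemma \ref{block} has transition probabilities $P(n,m)q(m)/q(n)$. Thus $P^k\mathbf 1(1)\asymp\E_1[1/B_{\as}(J_k)]$. By (\ref{Kmom}) and (\ref{Bgrowth}), $\E_1[J_k^\eta]\le C^k$. So there is an integer $A\ge2$ such that $\P_1[J_k\le A^k]\ge1/2$ for all $k$. Using this and Lemma \ref{block},
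\[
c\sum_{k\ge0}\frac1{B_{\as}(A^k)}\le\sum_{k\ge0}P^k\mathbf 1(1)\le C\sum_{i\ge0}\frac1{B_{\as}(2^i)} .
\]
As $B_{\as}$ is increasing, Cauchy's condensation test and (\ref{crit}) complete the proof.
\end{proof}

\begin{proof}[Verification of Example \ref{Ex}]
In the first case $\bPi(u)=e^{-u}$, $\sigma^2=2$, $\kappa(n)=1/(n+1)$ and $K(n,m)=n/(m(m+1))$ for $m\ge n$. The function $q(n)=n/(n+2)$ solves (\ref{main}) at $\alpha=1$ and tends to $1$. For $s=0$, the process $q(Z_t)\exp(-\int_0^t\kappa(Z_v)dv)$ is therefore a bounded martingale, and letting $t\to\infty$ gives $q=F$.

In the second case $\as-\kappa(s)\sim a^{-1}\Gamma(1-a)s^a$ as $s\downarrow0$, and (b) applies.

In the third case (\ref{mom}) holds, and (\ref{xlogx}) holds if and only if $a>1$. The inequality $\big|\frac{1-(1-z)^n}{nz}-1_{z\le1/n}\big|\le nz\wedge\frac1{nz}$ gives
\[
\kappa(n)=a^{-1}\ell_n^{-a}+O(\ell_n^{-1-a}).
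\]
Let $a=1$. By Taylor's formula, $\gamma_j=\gamma-\vartheta/\ell_j+O(\ell_j^{-2})$ uniformly for $\alpha$ near $\as$, where $\vartheta:=1/|\kappa'(\gamma)|=2/\sigma^2+O(\gamma)$. Hence $B_\alpha(n)\asymp n^{-\gamma}\ell_n^{\vartheta}$ and $\Sigma(\alpha)\asymp\gamma^{-1-\vartheta}\asymp\delta^{-1-2/\sigma^2}$. Likewise $B_{\as}(n)\asymp\ell_n^{2/\sigma^2}$, which gives the transience criterion $\sigma^2<2$. As $z_0$ goes from $0$ to $1$, $\sigma^2$ increases continuously from $0$ to $\infty$.

Let $a<1$. We have $-\gamma_j=(2/\sigma^2+o(1))(\kappa(j)-\delta)$ as $j\to\infty$ and $\delta\to0$. Laplace's method in the variable $u=\log n$ yields
\[
\log\Sigma(\alpha)\sim\frac2{\sigma^2}\max_{u>0}\Big(\frac{u^{1-a}}{a(1-a)}-\delta u\Big)=\frac{2\,(a\delta)^{1-1/a}}{(1-a)\sigma^2}.\qedhere
\]
\end{proof}

\begin{remark}
Some questions remain for measures that violate both (a) and (\ref{mom}). Theorem \ref{T1} still gives the order of $h_\alpha(x)$, and (\ref{crit}) still decides recurrence. In that case, however, we have no general closed form for the asymptotics of $\rho_{\alpha,0}$, and we do not know whether the ratio in Theorem \ref{T1} converges for fixed $x$.
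\end{remark}

\end{document}
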